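\documentclass{amsproc}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\vp}{\varphi}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Resolved Branes on General Special Holonomy Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct regular D2-branes and M2-branes without using an explicit
transverse metric. Every non-flat asymptotically conical $G_2$ manifold of
rate $\nu<-1$ supports a regular supersymmetric D2-brane, whose flux and warp
factor we give in closed form in terms of one scalar function. On
asymptotically conical and asymptotically locally conical $Spin(7)$ manifolds
we count all resolved M2-branes of finite charge. This yields supersymmetric
fractional M2-branes of infinitely many topological types, and on collapsing
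circle bundles their flux tends to that of the D2-brane. We also give a
supersymmetric resolved M2-brane whose flux sources no operator of the dual
theory, contrary to a conjecture of Herzog and Klebanov.
\end{abstract}

\maketitle

\section{Introduction}

Smooth supergravity backgrounds with few supersymmetries give direct access to
the infrared behaviour of strongly coupled gauge theories, the standard example
being the confining solution of Klebanov and Strassler \cite{klst}. Many such
backgrounds arise when a brane is placed on a smooth space of special holonomy
and its charge is supplied entirely by flux, through the Chern--Simons terms
\cite{clp}.

The M2-branes and D2-branes of this kind were reviewed by Cveti\v c, Gibbons,
L\"u and Pope in \cite{rev}. Their transverse spaces include the Stenzel metric
\cite{sten}, the three $G_2$ metrics and the $Spin(7)$ metric of
\cite{brsa,gpp}, and the $Spin(7)$ metrics $\mathbb{A}_8$ and $\mathbb{B}_8$
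\cite{spin7}. Each of these is explicit and of cohomogeneity one, and the flux
and the warp factor are obtained case by case from ordinary differential
equations. The same is true of later solutions such as those of
\cite{kaya,fmps}.

There are now infinitely many asymptotically conical (AC) $G_2$ manifolds
\cite{fhn}, and infinitely many asymptotically locally conical (ALC) $Spin(7)$
manifolds \cite{fos}, whose metrics are not known explicitly. In this paper we
shall construct resolved branes on these spaces by general arguments. There are
three results.
\begin{itemize}
\item A single formula, $H=c_0+m^2(2u-|\na u|^2)$ with $\square u=7$, gives a
regular supersymmetric D2-brane on every non-flat AC $G_2$ manifold of rate
$\nu<-1$. It covers the infinite family of \cite{fhn}, and it supplies the
explicit warp factor that is missing in \cite{rev} for the $\R^3$ bundles over
$S^4$ and $\CP^2$.
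\item Supersymmetric resolved M2-branes are counted by the positive part of an
intersection form. They exist on all the $Spin(7)$ examples of \cite{fos}, and
on every ALC $Spin(7)$ manifold whose end is an Aloff--Wallach space fibred
over the flag manifold. The relation between fractional M2-branes and
D2-branes described in \cite{rev} extends to infinitely many topologies.
\item The flux of a resolved M2-brane on an AC space need not describe a
relevant deformation of the dual field theory. This disproves the conjecture
of \cite{hekl}, as it is stated in Section 5.1 of \cite{rev}.
\end{itemize}

Section 2 explains the method and its sources, with the self-dual string as a
prototype. The results are stated precisely in Section 3 and derived in
Section 4. Section 5 contains the applications, and Section 6 some open
questions. We work throughout in classical supergravity, so flux quantization
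and higher-derivative terms are not considered.

\section{Resolution via the Scaling Mode}

\subsection{Motivation}

A resolved brane on a complete Ricci-flat $n$-manifold $(M,g)$ requires a
harmonic (closed and co-closed) form $L$, and a smooth positive function $H$
with $\square H$ proportional to $-|L|^2$. Here $\square=\na^a\na_a$. We write
$|L|^2=\frac1{p!}L_{a_1\cdots a_p}L^{a_1\cdots a_p}$ for a $p$-form, and
$|h|^2=h_{ab}h^{ab}$ for a symmetric tensor.

We call $M$ \emph{AC of rate $\nu<0$} if outside a compact set
\begin{equation}
g=dr^2+r^2g_\Sigma+O(r^\nu)\,,
\end{equation}
with $\Sigma$ compact and connected. Each derivative of an error term is
understood to fall off by one more power of $r$. We call $M$ \emph{ALC} if its
end is $(1,\infty)\times Y$, where the compact manifold $Y$ has a circle action
with finite stabilizers, and $g$ approaches
\begin{equation}
dr^2+r^2g_B+\ell^2\theta^2 \label{alc}
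\end{equation}
together with its derivatives. Here $B=Y/S^1$ may be an orbifold, $\ell$ is a
constant, and $\theta$ is a connection form. We denote its Euler class by $e$.
All cohomology has real coefficients.

An AC metric can always be rescaled without changing its asymptotic cone. In
transverse traceless gauge this deformation is
\begin{equation}
h_{ab}=\na_a\na_b u-g_{ab}\,,\qquad \square u=n\,. \label{hdef}
\end{equation}
We shall use it as the flux. The point is that the equation for $H$ can then be
integrated exactly.

Several ingredients come from earlier work. The relation between Lichnerowicz
zero modes and harmonic forms appears in \cite{gpp}, and the scaling mode of AC
$G_2$ manifolds is part of the deformation theory of \cite{kalo}. The function
$u$ and its trace-free Hessian were used by Biquard and Hein \cite{bihe} to
study the renormalized volume of Ricci-flat ALE spaces. The combination
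$|\na u|^2-2u$ goes back to Weinberger \cite{wein}. Fluxes built from the
Hessian of a \emph{harmonic} function $U$, with back-reaction $|\na U|^2$,
occur in the pp-waves of Maldacena and Maoz \cite{mama} and in the conifold
perturbations of \cite{bdkkm}. To our knowledge (\ref{hdef}) has not been used
before to solve for a resolved brane.

For M2-branes we shall need $L^2$ cohomology. This was computed by Hausel,
Hunsicker and Mazzeo \cite{hhm}, and for ALC spaces with orbifold ends by
Foscolo, Haskins and Nordstr\"om \cite{fhn2}. It was applied to M2-branes on
certain Calabi--Yau fourfolds in \cite{masp}. We do not claim these cohomology
groups as new. Our concern is with their supersymmetric part, and with showing
that it does not vanish.

\subsection{Self-dual string}

Consider the Eguchi--Hanson metric, with $W=1-a^4/r^4$ and vielbein
\[
e^0=\frac{dr}{\sqrt W}\,,\quad e^1=\tfrac12 r\,d\theta\,,\quad
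e^2=\tfrac12 r\sin\theta\,d\phi\,,\quad
e^3=\tfrac12 r\sqrt W\,(d\psi+\cos\theta\,d\phi)\,.
\]
The K\"ahler form is $J=e^0\wedge e^3-e^1\wedge e^2$, and $u=\frac12r^2$
satisfies $\square u=r^{-3}(r^3Wu')'=4$. Direct differentiation gives
\begin{equation}
d(i_{\na u}J)-2J=\frac{2a^4}{r^4}\,(e^0\wedge e^3+e^1\wedge e^2)\,,\qquad
2u-|\na u|^2=\frac{a^4}{r^2}\,.
\end{equation}
Up to normalization, these are the harmonic 2-form and the non-constant part of
$H$ for the resolved self-dual string of \cite{clp,rev}. No integration
constant has had to be tuned to remove a singularity, since both expressions
are smooth wherever $u$ is.

\section{Summary of Results for M2-branes and D2-branes}

\subsection{M2-brane}

Let $M$ be a complete 8-manifold with holonomy contained in $Spin(7)$, with
parallel spinor $\eta$ and Cayley form $\Phi$. We orient $M$ so that $\Phi$ is
self-dual. (For $\mathbb{A}_8$ and $\mathbb{B}_8$ the opposite orientation is
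used in \cite{rev}.) The Ansatz \cite{clp,rev} is
\begin{equation}
\begin{gathered}
ds_{11}^2=H^{-2/3}dx^\mu dx_\mu+H^{1/3}ds_8^2\,,\qquad
F_{(4)}=\pm d^3x\wedge dH^{-1}+mL_{(4)}\,,\\
dL_{(4)}=0\,,\qquad {*L_{(4)}}=\pm L_{(4)}\,,\qquad
\square H=-\tfrac12m^2|L_{(4)}|^2\,.
\end{gathered}\label{m2}
\end{equation}
The supersymmetry associated with $\eta$ survives if \cite{bebe,hata,kbe}
\begin{equation}
L_{abcd}\,\Gamma^{bcd}\eta=0\,. \label{susy}
\end{equation}
We call a solution \emph{regular} if $L$ and $H$ are smooth, $H$ is positive,
and $H$ tends to a constant $c_0\ge0$ at infinity. The value $c_0=0$ is the
decoupling limit.

If $M$ is AC, let $b_\pm$ be the numbers of positive and negative eigenvalues
of the intersection form on $H_4(M)$. If $M$ is ALC, let $X=M\cup B$ be the
compact orbifold obtained by collapsing the circles at infinity, and define
$b_\pm$ by the intersection form of $X$.

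\medskip
\noindent\textbf{(I)} \emph{Let $M$ be AC or ALC, and fix $c_0\ge0$. The
regular solutions (\ref{m2}) with finite non-zero electric charge correspond to
the non-zero vectors $mL_{(4)}$ in a space of dimension $b_+$ (upper sign) or
$b_-$ (lower sign). All of the former satisfy (\ref{susy}), and none of the
latter do. In the ALC case:}
\begin{itemize}
\item[(a)] \emph{If $B$ is the flag manifold $SU(3)/T^2$ and $e\ne0$, then
$b_+\ge1$.}
\item[(b)] \emph{If the circle action extends to $M$ with finite stabilizers,
with quotient $N$ and Euler class $e\in H^2(N)$, then}
\begin{equation}
b_+=b_-=\dim\big(H^4(N)\,/\,e\cup H^2_c(N)\big)\,. \label{count}
\end{equation}
\item[(c)] \emph{If moreover $N$ is a non-flat AC $G_2$ orbifold of rate
$\nu<-\frac72$ whose 3-form $\vp$ satisfies $e\cup[\vp]=0$, then $b_+\ge1$.}
\end{itemize}

The condition $e\cup[\vp]=0$ is precisely the one under which Foscolo
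\cite{fos} constructs ALC $Spin(7)$ metrics on $M$. For these rates, the
condition that produces the metric therefore also produces the brane.

\medskip
\noindent\textbf{(II)} \emph{Let $M$ be asymptotically locally Euclidean (ALE),
with $g$ and $\Phi$ differing from their flat values by $O(r^{-8})$. Then every
self-dual $L^2$ harmonic 4-form is $O(r^{-10})$. A Ricci-flat K\"ahler
resolution of $\C^4/\Z_{15}$ is such a space, and it has $b_+\ge1$.}

\subsection{D2-brane}

Let $M$ now be a complete 7-manifold with parallel $G_2$ forms $\vp$ and
$\psi={*\vp}$. For a harmonic 3-form $L_{(3)}$, the type IIA Ansatz
\cite{clp,d2} is
\begin{equation}
\begin{gathered}
ds_{10}^2=H^{-5/8}dx^\mu dx_\mu+H^{3/8}ds_7^2\,,\qquad e^{4\phi}=H\,,\qquad
F_{(3)}=mL_{(3)}\,,\\
F_{(4)}=d^3x\wedge dH^{-1}+m\,{*L_{(3)}}\,,\qquad
\square H=-m^2|L_{(3)}|^2\,.
\end{gathered}\label{d2}
\end{equation}
It is the reduction of (\ref{m2}) on $S^1\times M$, with
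$L_{(4)}={*L_{(3)}}+dy\wedge L_{(3)}$.

\medskip
\noindent\textbf{(III)} \emph{Let $M$ be non-flat and AC of rate $\nu<-1$.
There is a function $u=\frac12r^2+o(r)$ with $\square u=7$ such that}
\begin{equation}
L_{(3)}=d(i_{\na u}\vp)-3\vp\,,\qquad
H=c_0+m^2\,\big(2u-|\na u|^2\big) \label{main}
\end{equation}
\emph{is a regular supersymmetric solution of (\ref{d2}) with $L_{(3)}\ne0$,
for every $c_0\ge0$ and $m\neq0$.}
\medskip

The AC $G_2$ manifolds of \cite{brsa,gpp,fhn} have rate $-3$ or $-4$, so they
are all included.

\subsection{Other Examples}

The same expression for $H$ resolves two further branes on non-flat AC spaces
of rate $\nu<-1$.
\begin{itemize}
\item (i) D3-brane. Suppose that a Calabi--Yau threefold has a global K\"ahler
potential $u=\frac12r^2+O(r^{2+\nu})$, with $J=i\partial\bar\partial u$, and
let $\Omega$ be its holomorphic 3-form. The complex 3-form flux is a multiple
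of $d(i_{\na u}\Omega)-3\Omega$, and the solution is supersymmetric.
\item (ii) M2-brane. On a $Spin(7)$ manifold, $L_{(4)}=d(i_{\na u}\Phi)-4\Phi$
with $\square u=8$ solves (\ref{m2}) with the lower sign. This solution is
regular, but it does not satisfy (\ref{susy}).
\end{itemize}

\section{Mathematical Developments}

We derive (III) in Section 4.1, since it is needed for (I)(c). Statements (I)
and (II) follow in Sections 4.2 and 4.3.

\subsection{Harmonic forms from the scaling mode}

\subsubsection{The function $u$ and the warp factor}

Let $M$ be Ricci-flat, non-flat and AC of rate $\nu<-1$, with $n\ge3$. We use
the standard mapping properties of the Laplacian in weighted H\"older spaces
\cite{lomc,cohe}. As a map from functions of order $r^\beta$ to functions of
order $r^{\beta-2}$, it is bijective for $2-n<\beta<0$, and surjective for all
$\beta>2-n$ outside a discrete set. The same theory holds on AC orbifolds
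\cite{fos}.

By increasing $\nu$ if necessary, we may assume that $\beta=2+\nu$ is one of
the allowed values. Extend $r^2$ smoothly over $M$. Since
$\square(\frac12r^2)-n=O(r^\nu)$, there is a smooth solution of $\square u=n$
with
\begin{equation}
u=\tfrac12r^2+O(r^{2+\nu})\,,\qquad h=\na\na u-g=O(r^\nu)\,. \label{uasym}
\end{equation}

The tensor $h$ is traceless, and it is not identically zero. If it were,
$\na u$ would generate homotheties contracting $M$ onto the minimum of $u$.
The curvature is bounded near that point, so it would vanish everywhere.

Now put $w=2u-|\na u|^2$. Since the Ricci tensor vanishes and $\square u$ is
constant, Bochner's formula reads
$\square|\na u|^2=2|\na\na u|^2=2|h|^2+2n$. Hence
\begin{equation}
\square w=-2|h|^2\,. \label{boch}
\end{equation}

It remains to control $w$ at infinity. The source in (\ref{boch}) is
$O(r^{2\nu})$ with $2\nu<-2$, so the equation also has a solution $\tilde w$
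that tends to zero. By (\ref{uasym}) the $r^2$ terms in $w$ cancel, and
$w=O(r^{2+\nu})=o(r)$. Thus $w-\tilde w$ is a harmonic function of sublinear
growth on a complete Ricci-flat space. Such a function is constant, by the
gradient estimate of Cheng and Yau \cite{chya}. We fix the additive constant in
$u$ so that $w=\tilde w$. Then $w$ is superharmonic, non-zero and decaying, and
the strong maximum principle gives
\begin{equation}
w>0\ \hbox{ on } M\,,\qquad w\to0\ \hbox{ at infinity}\,. \label{pos}
\end{equation}

\subsubsection{Harmonic forms}

A symmetric tensor acts on forms by $h\cdot\Psi=h_{ab}\,e^a\wedge i_b\Psi$. In
a frame where $h$ is diagonal, this multiplies $e^{a_1}\wedge\cdots\wedge
e^{a_p}$ by $h_{a_1}+\cdots+h_{a_p}$. If $h$ is traceless, the sum over the
complementary indices has the opposite sign, and so
$*(h\cdot\Psi)=-h\cdot{*\Psi}$.

Let $\Psi$ be a parallel $p$-form. Its Lie derivative along $\na u$ is
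$(\na\na u)\cdot\Psi$, and by Cartan's formula this equals $d(i_{\na u}\Psi)$.
Since $g\cdot\Psi=p\Psi$, the form $L=h\cdot\Psi$ satisfies
\begin{equation}
L=d(i_{\na u}\Psi)-p\,\Psi\,,\qquad
{*L}=(n-p)\,{*\Psi}-d(i_{\na u}{*\Psi})\,. \label{LL}
\end{equation}
Both right-hand sides are closed, so $L$ is harmonic.

The traceless symmetric tensors form the irreducible representation
$\mathbf{27}$ of $G_2$, or $\mathbf{35}$ of $Spin(7)$. By Schur's lemma
$|h\cdot\vp|^2$ and $|h\cdot\Phi|^2$ are fixed multiples of $|h|^2$, which we
may find by taking $h$ diagonal in a standard frame. Among the 7 monomials of
$\vp$, each index occurs in three and each pair of indices in one. Among the 14
monomials of $\Phi$, the corresponding numbers are seven and three. Using
$\sum_{a\ne b}h_ah_b=-|h|^2$, we obtain
\begin{equation}
|h\cdot\vp|^2=(3-1)|h|^2=2|h|^2\,,\qquad
|h\cdot\Phi|^2=(7-3)|h|^2=4|h|^2\,.
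\end{equation}
In both (\ref{d2}) and (\ref{m2}) the equation for the warp factor is therefore
$\square H=-2m^2|h|^2$. By (\ref{boch}) and (\ref{pos}), $H=c_0+m^2w$ is a
regular solution. This proves (III), apart from supersymmetry, which is checked
in Section 4.2.1. It also gives example (ii) of Section 3.3, since
$h\cdot\Phi$ is anti-self-dual.

In example (i), the Hermitian part of $\na\na u$ equals $g$. Thus
$\square u=6$, and $h$ is of type $(2,0)+(0,2)$. These tensors form an
irreducible real representation of $SU(3)$, which $h\mapsto h\cdot\Omega$
identifies with the primitive $(2,1)$-forms. Hence $|L|^2$ is again a fixed
multiple of $|h|^2$, and a primitive $(2,1)$ flux is supersymmetric
\cite{grpo}.

\subsubsection{Periods}

In the $G_2$ case, (\ref{LL}) shows that
\begin{equation}
[L_{(3)}]=-3[\vp]\,,\qquad [{*L_{(3)}}]=4[\psi]\,. \label{periods}
\end{equation}
Suppose that $\nu<-\frac72$, so that $L_{(3)}$ is in $L^2$. Integrating inwards
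from infinity gives a primitive $\sigma=O(r^{\nu+1})$ of $L_{(3)}$ on the end,
which we extend smoothly to $M$. Then $L_c=L_{(3)}-d\sigma$ has compact
support. The boundary integral of $\sigma\wedge{*L_{(3)}}$ is $O(r^{2\nu+7})$,
which tends to zero, and so
\begin{equation}
0<\int|L_{(3)}|^2=\int L_c\wedge{*L_{(3)}}=4\int L_c\wedge\psi\,.
\label{charge}
\end{equation}
In particular $[L_c]\ne0$ in $H^3_c$, and $[\psi]\neq0$ in $H^4$.

\subsection{$L^2$ harmonic 4-forms on $Spin(7)$ holonomy spaces}

\subsubsection{Supersymmetry}

Let $S_\pm$ be the chiral spinors in eight dimensions, with $\eta\in S_+$, and
let $\widehat L=L_{abcd}\Gamma^{abcd}$. The map $L\mapsto\widehat L$ identifies
the self-dual 4-forms with the symmetric traceless endomorphisms of $S_+$,
acting as zero on $S_-$. For anti-self-dual forms the two chiralities are
exchanged. The left-hand side of (\ref{susy}) is proportional to
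$\Gamma_a\widehat L\eta-\widehat L\,\Gamma_a\eta$, and the spinors
$\Gamma_a\eta$ span $S_-$. An anti-self-dual form thus satisfies (\ref{susy})
only if it vanishes. For a self-dual form, (\ref{susy}) is equivalent to
\begin{equation}
\widehat L\,\eta=0\,. \label{susy2}
\end{equation}

For the lift of the D2-brane (\ref{main}), $h\mapsto\widehat L\eta$ is a
$G_2$-equivariant map from $\mathbf{27}$ to $S_+=\mathbf1+\mathbf7$. It must
vanish, which completes the proof of (III).

For an $L^2$ harmonic form, (\ref{susy2}) follows from the usual vanishing
argument. Since $L$ is closed and co-closed and $\eta$ is parallel,
$\widehat L\eta$ is an $L^2$ solution of the Dirac equation. On a complete
scalar-flat manifold it is parallel, by the Lichnerowicz formula. The volume is
infinite, so it is zero. This applies to every parallel spinor in $S_+$.

\subsubsection{Regularity}

By the divergence theorem, the electric charge of a smooth solution (\ref{m2})
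is proportional to $m^2\int|L_{(4)}|^2$. It is therefore finite exactly when
$L_{(4)}$ is in $L^2$.

Conversely, let $L_{(4)}$ be an $L^2$ harmonic form of definite duality. On an
AC or ALC 8-manifold the curvature is bounded, and every ball of radius $s$ has
volume at least $c\min(s^8,s^7)$. Interior elliptic estimates then show that
$|L_{(4)}|\to0$ at infinity. The bound
$G(x,y)\le C\int_d^\infty s\,ds/{\rm Vol}\,B(x,s)$ of Li and Yau \cite{liya},
where $d=d(x,y)$, gives a positive Green function with
$G\le C'(d^{-6}+d^{-5})$. Hence
\begin{equation}
H(x)=c_0+\tfrac12m^2\int_M G(x,y)\,|L_{(4)}|^2(y)\,dy \label{green}
\end{equation}
is a smooth positive solution. As $x\to\infty$, the contribution from $d\le1$
tends to zero because $|L_{(4)}|$ does. The contribution from $d>1$ tends to
zero by dominated convergence. Thus $H\to c_0$, and $H$ is unique by the
maximum principle.

\subsubsection{Counting the forms}

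The Hodge star preserves the space of $L^2$ harmonic 4-forms, and
$\int L\wedge L=\pm\int|L|^2$ on its two eigenspaces. Their dimensions are
therefore determined by the signature of the wedge pairing. In the AC case, the
space is the image of $H^4_c(M)$ in $H^4(M)$ \cite{hhm}, on which the pairing
is the non-degenerate part of the intersection form.

In the ALC case the space is $H^4(X)$, in agreement with \cite{hhm,fhn2}. As we
also need the pairing, we give a short derivation, which follows Zucker's
treatment of cusps \cite{zuck}. In eight dimensions, the star and the $L^2$
norm on 4-forms are conformally invariant. We may thus replace $g$ on the end
by $r^{-2}g$. With $s=\log r$, this complete metric is uniformly equivalent to
\[
ds^2+e^{-2s}\theta^2+g_B\,.
\]
Near a point of $B\subset X$, and up to a finite group over which we average,
it is equivalent to the product of a ball and the cusp
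$ds^2+e^{-2s}d\vartheta^2$.

The $L^2$ cohomology of this neighbourhood consists of the constants alone.
Indeed, the ball is removed by the usual homotopy. The Fourier modes
$e^{ik\vartheta}$ with $k\ne0$ are removed by the bounded homotopy
$(ik)^{-1}i_{\partial_\vartheta}$. What remains is two copies of the de Rham
complex of a half-line, with measure $e^{-s}ds$ for forms without $d\vartheta$
and $e^sds$ for forms with it. By Hardy's inequality, $\int_{s_0}^s$ is bounded
for the first measure and $\int_s^\infty$ for the second. Constants are
square-integrable only for the first.

With $e^{-r+i\vartheta}$ as the coordinate transverse to $B$, smooth forms on
$X$ are bounded in the cusp metric, which has finite volume. Partitions of
unity therefore act on the $L^2$ complex. By the local result, the inclusion of
the de Rham complex of $X$ into the $L^2$ complex is then an isomorphism in
cohomology. This cohomology is finite-dimensional, so each class has a unique
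harmonic representative. Stokes' theorem holds for $L^2$ forms on a complete
manifold, so the wedge pairing is the cup product of $X$. This proves the first
part of (I).

\subsubsection{Aloff--Wallach ends}

A class $x\in H^2(B)$ defines a class $i_*x\in H^4(X)$, by multiplication with
the Thom class of $B$. With a sign fixed by the orientations,
\begin{equation}
i_*x\cdot i_*x=\pm\int_B e\cup x\cup x\,. \label{quad}
\end{equation}
For the flag manifold, $H^2(B)$ is the plane $a_1+a_2+a_3=0$, and $\int_Bx^3$
is a non-zero multiple of $(a_1-a_2)(a_2-a_3)(a_3-a_1)$. In a suitable complex
coordinate $\zeta$ on the plane, this cubic is ${\rm Re}\,\zeta^3$. The
quadratic form (\ref{quad}) is proportional to its Hessian at $e$, which is
trace-free, and non-zero when $e\ne0$. It has a positive direction for either
choice of sign, which proves (I)(a).

\subsubsection{Circle bundles over $G_2$ holonomy spaces}

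Suppose that $M\to N$ is a circle orbibundle with connection $\theta$. The
cohomology of $X$ is computed by the invariant forms that are pulled back from
$B$ near infinity. These can be written as $\alpha+\theta\wedge\beta$, with
$\alpha$ and $\beta$ forms on $N$ and $\beta$ of compact support. We obtain the
Gysin sequence
\begin{equation}
H^2_c(N)\xrightarrow{\ e\ }H^4(N)\longrightarrow H^4(X)\longrightarrow
H^3_c(N)\xrightarrow{\ e\ }H^5(N)\,. \label{gysin}
\end{equation}
By Poincar\'e duality on $N$, the last map is the transpose of the first. The
cokernel of the first and the kernel of the last thus have the same dimension
$k$, and $\dim H^4(X)=2k$. The image of $H^4(N)$ is a null subspace of
dimension $k$, because the product of two 4-forms on $N$ vanishes. A
non-degenerate form with a null subspace of half the dimension has signature
$(k,k)$. This is (\ref{count}).

Under the hypotheses of (I)(c), the scaling mode of $N$ defines a non-zero
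class $[L_c]\in H^3_c(N)$, by (\ref{charge}). By (\ref{periods}) its image in
$H^5(N)$ is
\[
e\cup[L_c]=-3\,e\cup[\vp]=0\,.
\]
Hence $k\ge1$, which completes the proof of (I).

\subsection{ALE spaces and their harmonic 4-forms}

\subsubsection{Fall-off of supersymmetric flux}

Let $M$ be as in (II), and let $L$ be a self-dual $L^2$ harmonic 4-form. We
work on the cover of the end. Elliptic estimates on annuli give $L=O(r^{-4})$,
so the flat Laplacian of each Cartesian component of $L$ is $O(r^{-14})$. Hence
$L$ has a multipole expansion
\begin{equation}
L=\sum_{j=0}^3p_j(\partial)\,r^{-6}+O(r^{-10})\,,
\end{equation}
where $p_j(\xi)$ is a homogeneous harmonic polynomial of degree $j$ with values
in the 4-forms. We shall show that all four polynomials vanish.

For a homogeneous harmonic polynomial $q$ of degree $j$, $q(\partial)r^{-6}$ is
a non-zero multiple of $q(x)\,r^{-6-2j}$. Multiples of $\xi^2$ annihilate
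$r^{-6}$. The corrections to the flat structure are of relative order $r^{-8}$,
so each term of the sum is separately closed, self-dual and subject to
(\ref{susy2}) in flat space. Thus $p=p_j$ satisfies
\begin{equation}
{*p}=p\,,\qquad \widehat p\,\eta=0\,,\qquad
\xi\wedge p(\xi)=0\ \hbox{ for all null }\xi\in\C^8\,. \label{pcond}
\end{equation}

The first two conditions say that $\widehat p$ is a symmetric endomorphism of
$V=\eta^\perp\subset S_+\otimes\C$, which is the vector representation of
$Spin(7)$. The first and third imply $i_\xi p=0$, and hence
$(\xi^a\Gamma_a)\,\widehat p(\xi)=0$. It follows that $\widehat p(\xi)$ lies in
$S^2U_\xi$, where
\[
U_\xi=\{v\in V:\ \xi^a\Gamma_av=0\}\,.
\]

Now $\C^8$ is the spin representation of $Spin(7)$. Its null vectors are the
pure spinors, and $U_\xi$ is the null 3-plane that annihilates $\xi$. So $p$
defines a holomorphic section of the homogeneous bundle
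$S^2U\otimes\mathcal{O}(j)$ over the quadric of pure spinors. The bundles
$\mathcal{O}(1)$ and $U$ have highest weights $(\frac12,\frac12,\frac12)$ and
$(0,0,-1)$, so this irreducible bundle has highest weight
\[
\big(\tfrac j2\,,\ \tfrac j2\,,\ \tfrac j2-2\big)\,.
\]
By the Borel--Weil theorem \cite{bott}, it has non-zero sections only if the
weight is dominant, which requires $j\ge4$. For $j\le3$ the polynomial $p_j$
therefore vanishes on the null cone. It is then both harmonic and divisible by
$\xi^2$, so it is zero. Hence $L=O(r^{-10})$.

\subsubsection{The resolution of $\C^4/\Z_{15}$}

Let $\Z_{15}\subset SU(4)$ act with weights $(1,2,4,8)$. The action is free
away from the origin. This singularity belongs to a series resolved by Dais,
Henk and Ziegler \cite{dhz}. We describe the toric resolution, since we need
one of its intersection numbers.

With indices taken modulo 4, put
\[
v_1=\tfrac1{15}(1,2,4,8)\,,\ \ v_2=\tfrac1{15}(2,4,8,1)\,,\ \
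v_3=\tfrac1{15}(4,8,1,2)\,,\ \ v_4=\tfrac1{15}(8,1,2,4)\,.
\]
The vectors $f_i=2v_i-v_{i+1}$ are the four unit vectors, so the $v_i$ form a
basis of the lattice $\Z^4+\Z v_1$. A maximal cone is obtained by choosing one
vector from each pair $\{f_i,v_{i+1}\}$, with the choice of all four $f_i$
excluded. Starting from a chosen $v_i$ and using $v_{i+1}=2v_i-f_i$, one sees
that each of these 15 sets is a lattice basis.

To see that the cones form a projective fan, assign height 1 to each $f_i$ and
height 0 to each $v_i$. For a given cone, let $\lambda$ be the linear function
that equals the height on its generators. The same induction gives
$\lambda(v_i)\le0$ for all $i$. An omitted $v_{i+1}$ then has
$\lambda=2\lambda(v_i)-1<0$, and an omitted $f_i$ has
$\lambda=2\lambda(v_i)<1$. Each cone is therefore a cell of the convex
subdivision defined by the heights. There are no other cells, since the simplex
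spanned by the $f_i$ has normalized volume 15. All eight vectors have
coordinate sum 1, so the resolution $M$ is smooth, projective and crepant.

By Joyce's theorem \cite{joyce}, such a resolution of an isolated quotient
singularity carries a Ricci-flat K\"ahler metric that differs from the flat one
by $O(r^{-8})$ in holomorphic coordinates. Its Cayley form
$\frac12J\wedge J+{\rm Re}\,\Omega$ is self-dual in the complex orientation.

Let $D_i$ and $E_i$ be the divisors corresponding to $v_i$ and $f_i$. The $D_i$
are compact. The toric relations are $D_i+2E_i-E_{i-1}\sim0$, and $D_i$ does
not meet $E_{i-1}$. So $D_i$ is equivalent to $-2E_i$ when restricted to $D_i$.
The compact surface $Z=D_1\cap D_3$ thus has
\begin{equation}
Z\cdot Z=D_1\cdot D_3\cdot(-2E_1)\cdot(-2E_3)=4\,,
\end{equation}
because $v_1,f_1,v_3,f_3$ span one of the cones. Hence $b_+\ge1$, which
completes the proof of (II).

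\section{Applications}

\subsection{Resolved M2-branes on AC spaces}

\emph{(i) Supersymmetry.} By (I), a supersymmetric resolved M2-brane of finite
charge exists if and only if $M$ has a compact 4-cycle of positive
self-intersection. The condition (\ref{susy}) need not be checked separately.
For the Stenzel manifold the 4-sphere has self-intersection $2$, so the
solution of \cite{sten} is the only one. On the canonical bundle of $\CP^3$ the
generator of $H_4$ has self-intersection $-4$, so there is none.

\emph{(ii) Flux integrals.} An $L^2$ harmonic 4-form on an AC space represents
a class in the image of $H^4_c(M)$. Its flux through every 4-cycle at infinity
is therefore zero. The absence of fractional charge, noted for the examples in
\cite{rev}, holds for all AC solutions of finite charge.

\emph{(iii) Dual field theory.} For $c_0=0$ the warp factor (\ref{green}) is
asymptotic to a positive multiple of $r^{-6}$. The metric then approaches
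$AdS_4\times\Sigma$, with Poincar\'e coordinate $z\propto r^{-2}$. A flux of
norm $r^{-4-\mu}$ has a potential of the form $r^{-\mu}\alpha$, with $\alpha$ a
3-form on $\Sigma$. It describes a pseudo-scalar in $AdS_4$ that falls off as
$z^{\mu/2}$, whereas a source for an operator of dimension $\Delta$ falls off
as $z^{3-\Delta}$. For the Stenzel solution $\mu=\frac43$, which gives a
relevant operator with $\Delta=\frac73$. The conjecture of \cite{hekl} is that
such an interpretation holds for every resolved M2-brane on an AC space.

By (I) and (II), the resolution of $\C^4/\Z_{15}$ supports a regular
$\mathcal{N}=2$ solution with $\mu\ge6$. Its pseudo-scalars are $O(z^3)$, which
is faster than the fall-off of a source for any $\Delta>0$. The flux therefore
adds no operator to the Lagrangian, and the conjecture fails. In the usual
dictionary this flux describes expectation values in the theory dual to
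$AdS_4\times S^7/\Z_{15}$.

\subsection{Fractional D2-branes}

By (\ref{periods}), the fluxes of the solution (\ref{main}) through compact
cycles are
\begin{equation}
\int_{C_3}F_{(3)}=-3m\int_{C_3}\vp\,,\qquad
\int_{C_4}F_{(4)}=4m\int_{C_4}\psi\,. \label{fluxes}
\end{equation}
For calibrated cycles they are fixed by the volumes. When $\nu<-\frac72$,
equation (\ref{charge}) shows that the D2-brane charge is finite and that some
D4-brane flux is non-zero.

If the metric has cohomogeneity one, let $t$ be the distance from the singular
orbit and $A(t)$ the volume of the principal orbit. Then $\square u=7$
integrates to
\begin{equation}
\dot u=\frac7{A(t)}\int_0^tA(t')\,dt'\,,\qquad H=c_0+m^2(2u-\dot u^2)\,.
\label{coh1}
\end{equation}

\subsubsection{$\R^3$ bundles over $S^4$ and $\CP^2$}

For the bundle over $S^4$ the metric is \cite{brsa,gpp}
\[
ds_7^2=\frac{dr^2}{1-r^{-4}}+\tfrac14r^2(1-r^{-4})(D\mu^i)^2
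+\tfrac12r^2d\Omega_4^2\,,
\]
and the radial functions are the same for $\CP^2$. Define
\[
S=\sqrt{r^4-1}\,,\qquad P=\int_1^r\frac{dr}S\,,\qquad
P_\infty=P(\infty)=\frac{\Gamma(\frac14)^2}{4\sqrt{2\pi}}\,.
\]
The equation $\square u=7$ becomes $(S^3u')'=7r^4S$. Its regular solution is
\begin{equation}
u=\frac{r^2}2+\frac{rP}{3S}+\frac{P^2-P_\infty^2}6\,,\qquad
u'=r+\frac r{3S^2}-\frac{2P}{3S^3}\,,
\end{equation}
as one checks by differentiation. Hence $H=c_0+m^2w$, where
$w=2u-r^{-4}S^2u'^2$ is given by
\begin{equation}
w=\frac{3r^4-4}{9r^2S^2}+\frac{2(3r^8+3r^4-4)\,P}{9r^3S^3}
-\frac{4P^2}{9r^4S^4}+\frac{P^2-P_\infty^2}3\,. \label{explicit}
\end{equation}
At the bolt $w=\frac13(4-P_\infty^2)$, and at large $r$ we have
$w=\frac85P_\infty r^{-5}-\frac{16}9r^{-6}+\cdots$.

To compare with \cite{rev,d2}, note that the eigenvalue of $h$ along the base
is $-\frac23u_1$, where $u_1=r^{-4}+P/(r^5S)$ is the function appearing there.
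The component of $L_{(3)}$ along the fibre is then $\frac83u_1$, so the flux
parameter of \cite{rev} is $\tilde m=\frac83m$, and
\begin{equation}
H=c_0+\frac{9P_\infty\tilde m^2}{40\,r^5}-\frac{\tilde m^2}{4r^6}+\cdots\,.
\end{equation}
This agrees with the large-distance expansion in \cite{rev}, and it evaluates
the charge, which is left there as an integral.\footnote{At the bolt we find
$H'(1)=-\frac7{16}\tilde m^2$. The value $-\frac{11}{24}\tilde m^2$ in
\cite{rev} corresponds to the coefficient 6 printed there for $u_3^2$ in the
norm of the 3-form. That function multiplies four orthonormal monomials, so the
coefficient should be 4.}

\subsubsection{Cones over $S^3\times S^3$ and its quotients}

For the $\R^4$ bundle over $S^3$ we have $dt=(1-r^{-3})^{-1/2}dr$ and
$A\propto r^6(1-r^{-3})^{3/2}$. Equation (\ref{coh1}) gives
\begin{equation}
u=\frac{r^2}2+\frac r{4(r^2+r+1)}
+\frac1{\sqrt3}\Big(\arctan\frac{2r+1}{\sqrt3}-\frac\pi2\Big)\,,
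\end{equation}
and we recover the solution of \cite{clp,rev}, up to the normalization of $m$.

Foscolo, Haskins and Nordstr\"om \cite{fhn} constructed an AC $G_2$ manifold
$M_{p,q}$ for each pair of coprime positive integers. It has cohomogeneity one
and rate $-3$, its link is $(S^3\times S^3)/\Z_{2(p+q)}$, and $\vp$ is not
exact on the link. By (III), each $M_{p,q}$ supports a regular supersymmetric
D2-brane, with warp factor (\ref{coh1}). By (\ref{fluxes}) it carries NS-NS
5-brane flux at infinity. This is an infinite family of fractional solutions,
with infinitely many different topologies.

\subsection{Fractional M2-branes on ALC spaces}

We measure the fractional charge of an ALC solution by the restriction of its
class in $H^4(X)$ to $B$. For $\mathbb{A}_8$ and $\mathbb{B}_8$, $H^4(X)$ has
dimension 1 and 2 respectively. The forms found in \cite{spin7} account for all
of it, with $(b_+,b_-)=(1,0)$ and $(1,1)$.

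\emph{(i) Aloff--Wallach ends.} An $L^2$ harmonic 4-form was found for an
explicit metric of this type in \cite{kaya}. By (I)(a) a supersymmetric
solution exists for all of them, including the non-explicit ALC metrics of
\cite{leh}. It can be chosen to be fractional. Take $x$ with
$i_*x\cdot i_*x>0$, and let $L_{(4)}$ be the self-dual part of the harmonic
representative of $i_*x$. Then $\int_B[L_{(4)}]\cup x=\pm\int|L_{(4)}|^2\ne0$.

\emph{(ii) Circle bundles.} In the examples of \cite{fos}, $N$ is an $\R^3$
bundle over a compact self-dual Einstein 4-orbifold. Thus $H^4(N)=\R$ and
$H^2_c(N)\cong H^5(N)^*=0$, and (\ref{count}) gives $b_+=b_-=1$. Each of these
metrics supports \emph{exactly one} supersymmetric resolved M2-brane of finite
charge, up to the choice of $m$ and $c_0$. They include manifolds that retract
onto the connected sum of any number of copies of $S^2\times S^3$, and
infinitely many families of metrics on an $\R^3$ bundle over $S^5$. For all of
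these $H^4_c(M)\cong H_4(M)=0$. The restriction $H^4(X)\to H^4(B)$ is therefore
injective, and the fractional charge is non-zero.

\emph{(iii) Relation to the D2-brane.} Assume the hypotheses of (I)(c), and let
$\theta$ be a connection with $d\theta=O(r^{-2})$. Suppose that $g_\ep$ is a
family of ALC $Spin(7)$ metrics whose ratio to $g_N+\ep^2\theta^2$ tends
uniformly to 1 as $\ep\to0$. This is the adiabatic regime in which the metrics
of \cite{fos} are constructed. We choose the sign of $\theta$ so that
$\theta\wedge\vp\wedge\psi$ is positively oriented. Let $L_{(3)}$ be the flux
(\ref{main}) on $N$.

In the notation of Section 4.1.3,
$d\theta\wedge L_{(3)}=d\theta\wedge L_c+d(d\theta\wedge\sigma)$. The first
term is exact and has compact support. It has a primitive that is pulled back
from $B$ on the end, and is thus $O(r^{-4})$. Since also
$d\theta\wedge\sigma=O(r^{\nu-1})$, there is an $L^2$ form $\gamma$ on $N$ with
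$d\gamma=-d\theta\wedge L_{(3)}$. Hence
\begin{equation}
K_\ep={*_NL_{(3)}}+\ep\,\theta\wedge L_{(3)}+\ep\,\gamma
\end{equation}
is a closed $L^2$ form on $M$. The sum of its first two terms is self-dual for
$g_N+\ep^2\theta^2$. Its anti-self-dual part for $g_\ep$ therefore satisfies
$\|K_\ep^-\|/\|K_\ep\|\to0$.

Write $K_\ep=L_\ep^++L_\ep^-+\chi$, where $L_\ep^\pm$ are harmonic and of the
indicated duality, and $\chi$ is an $L^2$ limit of differentials of compactly
supported forms. Since $\int\chi\wedge\chi=0$, we have
$\|\chi\|^2=2\|\chi^-\|^2$. By orthogonality,
\begin{equation}
\|K_\ep-L_\ep^+\|^2=\|L_\ep^-\|^2+2\|\chi^-\|^2\le2\|K_\ep^-\|^2\,.
\end{equation}
The supersymmetric M2-brane flux $L_\ep^+$ thus approaches
${*_NL_{(3)}}+\ep\,\theta\wedge L_{(3)}$, with a relative $L^2$ error that
tends to zero. This limit is the lift of the fluxes of the D2-brane
(\ref{main}).

\section{Conclusions and open questions}

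We have shown that resolving a D2-brane or an M2-brane does not require an
explicit transverse metric. On an AC $G_2$ manifold the scaling mode provides
the flux, and Bochner's formula provides the warp factor. The separate
D2-brane solutions of \cite{rev} are instances of the one formula
(\ref{main}). On AC and ALC $Spin(7)$ manifolds, the existence of a
supersymmetric resolved M2-brane of finite charge is decided by an intersection
form. For circle bundles, the class of the scaling mode links the two
constructions. The ALE example shows that the flux need not deform the dual
field theory.

Several questions remain. Our D2-brane requires $\nu<-1$, and we do not know
whether every AC $G_2$ manifold satisfies this. We also do not know whether
$b_+\ge1$ for every ALC $Spin(7)$ manifold with $e\ne0$. The M2-branes of
Sections 5.1 and 5.3 are obtained by existence arguments, and it would be
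useful to have closed forms for their warp factors. Finally, it would be
interesting to impose flux quantization on the $\C^4/\Z_{15}$ solution and to
identify the corresponding vacuum of the field theory.

\end{document}
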